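\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{Sharp moderate deviations for the self-normalized random walk in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n=T_n\sqrt n/(V_nL_{n,2})$ be the self-normalized random walk in random scenery on the $d$-ary tree. For every centered scenery in the domain of attraction of the normal law and every $1\ll y_n\ll\sqrt n$, we prove that $W_n\ge y_n$ has probability at most $\exp(-(c_d-o(1))y_n^2/2)$, where
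$c_d=\min\{1,\frac{d+1}{d-1}\log\frac{(d+1)^2}{4d}\}$.
This constant is optimal for every $d\ge2$. The Gaussian rate holds for all such sceneries if and only if $d\ge7$. In that case a third moment gives equivalence with the normal tail for $y_n\ll n^{1/6}$. For polynomial tails we find the exact logarithmic asymptotics in the whole range, on the tree, on nonamenable transitive graphs, and on $\Z^d$, $d\geq 3$.
\newline\newline
\emph{Keywords and phrases.} Moderate deviations; Self-normalization; Random walk in random scenery; Spectral radius; Local times
\newline
MSC 2020 \emph{subject classifications.} Primary 60F10; Secondary 60G50, 60K37.
\end{abstract}

\section{Introduction}
Consider a simple random walk $\{S_n\}$ on an infinite graph $G$, started at a vertex $o$, with law $P$ and expectation $E$. Each vertex $v$ carries an independent copy $\xi(v)$ of a centered, nondegenerate random variable $\xi$. We use $\prob,\E$ for this scenery and $\PP=\prob\otimes P$, $\EE$ for the joint law. With $\ell_n(v)=\sum_{k=0}^n\1\{S_k=v\}$, put
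\[
T_n=\sum_v\ell_n(v)\xi(v),\quad V_n^2=\sum_v\ell_n(v)\xi^2(v),\quad L_{n,2}^2=\sum_v\ell_n^2(v),\quad W_n=\frac{T_n\sqrt n}{V_nL_{n,2}},
\]
where $W_n=0$ if $V_n=0$. The random walk in random scenery $T_n$ goes back to Kesten and Spitzer \cite{KS} and Borodin \cite{Bor}. Its deviations on $\Z^d$ have been studied under exponential moment conditions, see for instance \cite{FMW,GKS}. Below, $a_n\ll b_n$ means $a_n/b_n\to0$, $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\asymp b_n$ means that the ratio stays between positive constants.

For i.i.d.\ sums, self-normalization removes the need for exponential moments. Shao \cite{Shao97} obtained the Gaussian rate $y_n^2/2$ for all $1\ll y_n\ll\sqrt n$ when the summands are in the domain of attraction of the normal law. Under a third moment, he proved equivalence with the normal tail $1-\Phi(y_n)$ for $y_n\ll n^{1/6}$ \cite{Shao99}; see also \cite{JSW}.

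Feng, Shao and Zeitouni \cite{FSZ} studied $W_n$ on $\Z^d$. They proved equivalence with the normal tail in a polynomial range when $d\ge4$ and the scenery has stretched exponential tails. They also showed that polynomial tails destroy the speed $y_n^2$ once $y_n^2\gg\log n$, because the walk can spend a time of order $y_n^2$ on a small set where the scenery is very high.

Peretz \cite{Per} showed that the speed $y_n^2$ survives on the $d$-ary tree $\T_d$. For $1\ll y_n\ll n^{1/6}$, his main theorem states that
\begin{equation}\label{old}
-\frac12\le\liminf_{n\to\infty} y_n^{-2}\log\PP(W_n\ge y_n)\le\limsup_{n\to\infty} y_n^{-2}\log\PP(W_n\ge y_n)\le-\frac{c'_d}2 .
\end{equation}
The lower bound assumes six moments, the upper bound assumes four, and the constants $c_d'\in(0,1)$ tend to $1$ as $d\to\infty$. On $\Z^d$, with four moments and $\sqrt{\log n}\ll y_n\ll n^{1/6}$, he proved an upper bound of speed $y_n^{2d/(d+2)}(\log n)^{2/(d+2)}$, which matches the lower bound of \cite{FSZ} up to a constant in the exponent.

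We find the best constant in \eqref{old}, under the hypothesis and in the range of \cite{Shao97}. It comes from comparing two strategies. Typically $L_{n,2}^2\approx\gamma n$ for a constant $\gamma$. A small shift of all scenery values then achieves $W_n\ge y_n$ at cost $y_n^2/2$. The strategy of \cite{FSZ} requires a time $\gamma y_n^2$ on high scenery, and each unit of this time costs $\log(1/\rho)$, where $\rho$ is the spectral radius of the walk. We show that nothing is cheaper than the better of the two. On $\T_d$ the second strategy can win exactly when $d\le6$. In place of the regeneration times of \cite{Per} we use a supermartingale for the time spent in a set that is chosen as the walk proceeds. It loses nothing in the exponent and does not use the tree structure.

\section{Main results}
In $\T_d$, $d\ge2$, the root $o$ has degree $d$ and all other vertices have degree $d+1$. Throughout, $G$ is either $\T_d$ or a connected, locally finite, transient, vertex-transitive graph. Let $\bar G$ be the $(d+1)$-regular tree in the first case and $G$ itself in the second. Write $\Pi$ for the transition matrix and $g=\sum_{j\ge0}\Pi^j$ for the Green function. A bar denotes the same object on $\bar G$. Set
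\[
\rho=\lim_{j\to\infty}\Pi^{2j}(o,o)^{1/2j},\qquad\gamma=2\bar g(o,o)-1,\qquad I=\min\Big\{\frac12,\ \gamma\log\frac1\rho\Big\}.
\]
Recall that $\rho<1$ if and only if $G$ is nonamenable. For $\T_d$ we have $\rho=\bar\rho=2\sqrt d/(d+1)$ and $\gamma=(d+1)/(d-1)$, see \cite{Woess}.

We always assume that $1\ll y_n\ll\sqrt n$ and that
\begin{equation}\label{DAN}
\E\xi=0\quad\text{and}\quad x\mapsto\E[\xi^2;|\xi|\le x]\ \text{ is slowly varying at infinity}.
\end{equation}
Let $z_n\to\infty$ satisfy $z_n^{-2}\,\E[\xi^2;|\xi|\le z_n]\sim y_n^2/n$. A centered scenery with variance $\sigma^2\in(0,\infty)$ satisfies \eqref{DAN}, and then we take $z_n=\sigma\sqrt n/y_n$.

\begin{theorem}\label{main}
Under \eqref{DAN},
\begin{equation}\label{bounds}
-\frac12\le\liminf_{n\to\infty}y_n^{-2}\log\PP(W_n\ge y_n)\le\limsup_{n\to\infty}y_n^{-2}\log\PP(W_n\ge y_n)\le-I.
\end{equation}
Moreover:
\begin{enumerate}
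\item The limit exists and equals $-I$ if $-\log\prob(\xi>x_nz_n)\ll\min\{y_n^2,n/y_n^2\}$ for some $x_n\to\infty$.
\item The limit exists and equals $-1/2$ if $\rho<1$ and $y_n^{-2}\log(n\prob(\xi>\eta z_n))\to-\infty$ for all $\eta>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
On $\T_d$ we have $I=c_d/2$, where $c_d=\min\{1,\frac{d+1}{d-1}\log\frac{(d+1)^2}{4d}\}$. To four decimals:
\[
\begin{array}{c|cccccc}
d&2&3&4&5&6&\ge7\\\hline
c_d&0.3533&0.5754&0.7438&0.8817&0.9993&1
\end{array}
\]
Since $z_n=(n/y_n^2)^{1/2+o(1)}$, part 1 applies, with $x_n=z_n$, whenever $y_n^2\gg\log n$ and $\prob(\xi>x)\ge x^{-C}$ for large $x$. Part 2 applies to bounded sceneries. So both constants in \eqref{bounds} are optimal. It also follows that a transient transitive graph has speed $y_n^2$ for all sceneries and all $y_n$ if and only if it is nonamenable. If $\rho<1$ and $-\log\prob(\xi>x)\asymp x^\beta$ with $0<\beta<2$, the limit is $-1/2$ for $y_n\ll n^{\beta/(2\beta+4)}$ and $-I$ for $y_n\gg n^{\beta/(2\beta+4)}$.
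\end{remark}

When the Gaussian strategy is strictly cheaper, we can remove the logarithm in the range of \eqref{old}.

\begin{theorem}\label{cramer}
Suppose $\gamma\log(1/\rho)>1/2$, which for $\T_d$ means $d\ge7$. If $\E|\xi|^3<\infty$ and $y_n\ll n^{1/6}$, then $\PP(W_n\ge y_n)\sim1-\Phi(y_n)$.
\end{theorem}

The last two theorems give the exact rate for every $y_n$ when
\begin{equation}\label{tail}
\prob(\xi>x)=x^{-\alpha+o(1)}\quad\text{as }x\to\infty,\qquad\text{for some }\alpha\ge2.
\end{equation}
For a finite set $A$, let $\Lambda(A)$ be the largest eigenvalue of $g_A=(g(v,w))_{v,w\in A}$. Put $\Lambda_k=\sup_{|A|\le k}\Lambda(A)$ and $\theta_k=-\log(1-1/\Lambda_k)$.

\begin{theorem}\label{window}
Assume \eqref{tail}, and that $\rho<1$ or $y_n^2=O(\log n)$. Then $-\log\PP(W_n\ge y_n)\sim R_n$, where
\[
R_n=\min\Big\{\frac{y_n^2}2,\ \inf_{k\ge2}\Big[\gamma\bar\theta_ky_n^2+\Big(\frac{\alpha k}2-1\Big)\log n\Big],\ \inf_{k\ge2}\Big[\gamma\theta_ky_n^2+\frac{\alpha k}2\log n\Big]\Big\}.
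\]
\end{theorem}

The third term accounts for the neighborhood of the root of $\T_d$ and is redundant on transitive graphs. Next, let $\omega_d$ be the volume of the unit ball of $\R^d$ and $\zeta_d$ the first positive zero of the Bessel function of order $d/2-2$.

\begin{theorem}\label{lattice}
Let $G=\Z^d$, $d\ge3$. Assume \eqref{tail}, $\E\xi^2<\infty$ and $y_n^2\gg\log n$. With $h_n=\log(n/y_n^2)$,
\[
-\log\PP(W_n\ge y_n)\sim J_n:=\inf\Big\{\frac1{2d}\int|\nabla f|^2+\frac{\alpha h_n}2|A|\ :\ \int_Af^2-\frac{y_n^2}n\int f^4\ge\gamma y_n^2\Big\}.
\]
The infimum is over compactly supported Lipschitz functions $f\ge0$ on $\R^d$ and Borel sets $A\subset\R^d$. With $y_n^*=n^{(d+2)/(2d+8)}(\log n)^{-d/(2d+8)}$,
\begin{equation}\label{explicit}
J_n\sim\begin{cases}
\frac{d+2}2\big(\frac{\alpha\omega_d}2\big)^{2/(d+2)}\big(\frac{\gamma\zeta_d^2}{d^2}\big)^{d/(d+2)}\,y_n^{2d/(d+2)}h_n^{2/(d+2)},&y_n\ll y_n^*,\\[4pt]
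2\alpha\gamma\,y_n^4h_n/n,&y_n\gg y_n^*.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The upper bounds on $\PP(W_n\ge y_n)$ in Theorems \ref{window} and \ref{lattice} use only the inequality $\le$ in \eqref{tail}. For $\alpha=2$ this inequality follows from \eqref{DAN}. In particular, for $y_n^2\le2\log n$ the rate is $y_n^2/2$ for all our graphs and sceneries.
\end{remark}

\begin{remark}
The lattice lower bound of \cite{FSZ} is quoted in \cite{Per} for all $\sqrt{\log n}\ll y_n\ll\sqrt n$. By \eqref{explicit}, it does not hold for $W_n$ when $y_n\gg y_n^*$ and the variance is finite. In that range, confining the walk to so small a set inflates $L_{n,2}$.
\end{remark}

Section \ref{local} contains the supermartingale and its consequences. Sections \ref{upper} and \ref{lower} prove the upper and lower bounds in Theorems \ref{main} and \ref{window}, and Section \ref{cramersec} proves Theorem \ref{cramer}. Sections \ref{Zdlocal} and \ref{Zdproof} treat the lattice.

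\section{Local time for $\T_d$ and transitive graphs}\label{local}
We write $P_v,E_v$ for the walk started at $v$, $|v|$ for the distance from $o$, and $\cR_n=\{S_0,\dots,S_n\}$. We abbreviate $\ell=\ell_n$, $\ell(A)=\sum_{v\in A}\ell(v)$ and $L=L_{n,2}$, and often drop the argument $v$ in sums over vertices. The letters $c,C$ denote positive constants independent of $n$.

All our graphs satisfy $\Pi^j(v,w)\le Cj^{-3/2}$. On $\T_d$ this follows from $\rho<1$. For transient transitive graphs it follows from the theorems of Gromov, Trofimov and Varopoulos \cite[Sections 5 and 14]{Woess}. Thus $\|\Pi^j(v,\cdot)\|_4\le Cj^{-9/8}$. Summing over $j$, and then bounding $\Lambda(A)$ by the largest row sum of $g_A$, we get
\begin{equation}\label{l4}
\sup_v\sum_wg(v,w)^4<\infty,\qquad\Lambda_k\le Ck^{3/4}.
\end{equation}

For $v,w\in A$, let $Q_A(v,w)$ be the $P_v$-probability that the walk returns to $A$ and first does so at $w$. Then $g_A=\sum_jQ_A^j$, and both matrices are self-adjoint for the weights $\deg(v)$. So $g_A$ is positive definite, and $Q_A$ has Perron eigenvalue $1-1/\Lambda(A)$. This eigenvalue governs the tail of $\ell_\infty(A)$, as observed on $\Z^d$ by Cs\'aki, F\"oldes, R\'ev\'esz, Rosen and Shi \cite{CFRRS}. The operator $\Pi$ has norm $\rho$, which is also the supremum of the Perron eigenvalues of its finite restrictions. Hence
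\begin{equation}\label{limit}
\Lambda_k,\bar\Lambda_k\uparrow\frac1{1-\rho},\qquad\theta_k,\bar\theta_k\downarrow\log\frac1\rho .
\end{equation}
Finally $\Lambda_1=\sup_vg(v,v)\le\gamma$. On $\T_d$ this holds because every escape probability is at least $(d-1)/(d+1)$. Consequently $\gamma\theta_1\ge1$.

\subsection{Marked vertices}
A \emph{marking} is a sequence of sets with $A_{-1}=\emptyset$ such that $A_j$ is determined by $S_0,\dots,S_j$ and equals $A_{j-1}$ or $A_{j-1}\cup\{S_j\}$. The next lemma says that choosing a set in this way costs only a constant factor per vertex.

\begin{lemma}\label{mark}
Let $\theta,\Lambda>0$ and $b=1-e^{-\theta}$ satisfy $b\Lambda<1$. Put $\kappa=1+b\Lambda_1/(1-b\Lambda)$ and $\psi_A(v)=E_ve^{\theta\ell_\infty(A)}\ge1$. If a marking always satisfies $\Lambda(A_j)\le\Lambda$, then
\[
M_j=\kappa^{-|A_{j-1}|}\exp\Big(\theta\sum_{i<j}\1\{S_i\in A_i\}\Big)\psi_{A_{j-1}}(S_j)
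\]
is a supermartingale with $M_0=1$.
\end{lemma}
\begin{proof}
If $\Lambda(A)\le\Lambda$, then $e^\theta(1-1/\Lambda(A))<1$, so $\psi_A$ is finite. Telescoping over the visits to $A$ gives $\psi_A=1+b\,g(\1_A\psi_A)$. Let $B=A\cup\{x\}$ with $x\notin A$ and $\Lambda(B)\le\Lambda$. Subtracting the identities for $A$ and $B$, we obtain on $B$
\[
\psi_B-\psi_A=b\,\psi_A(x)\,(\mathrm{Id}-bg_B)^{-1}g_B\1_x .
\]
As quadratic forms, $(\mathrm{Id}-bg_B)^{-1}g_B\le g_B/(1-b\Lambda)$. Evaluating at $x$ yields $\psi_B(x)\le\kappa\psi_A(x)$. Since $\psi_A=e^{\theta\1_A}\Pi\psi_A$, it follows that
\[
E[M_{j+1}\mid S_0,\dots,S_j]=\kappa^{-|A_j|}\exp\Big(\theta\sum_{i<j}\1\{S_i\in A_i\}\Big)\psi_{A_j}(S_j)\le M_j.\qedhere
\]
\end{proof}

\subsection{Concentration inequalities}
\begin{lemma}\label{product}
If $0<\theta<\log(1/\rho)$, there is $\kappa$ such that for all $q>0$ and all $n$,
\[
E\prod_{v\in\cR_n}\big(1+qe^{\theta\ell(v)}\big)\le(1+\kappa q)^{n+1}.
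\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{mark} with $\Lambda=1/(1-\rho)$ and $A_j=B\cap\cR_j$, for an arbitrary set $B$. This gives $E\prod_{v\in B\cap\cR_n}\kappa^{-1}e^{\theta\ell(v)}\le1$. Now put each vertex in $B$ independently with probability $\kappa q/(1+\kappa q)$. After averaging over $B$, each $v\in\cR_n$ contributes the factor $(1+qe^{\theta\ell(v)})/(1+\kappa q)$.
\end{proof}

\begin{lemma}\label{levels}
There is $c>0$ such that $P(\max_v\ell(v)>j)\le(n+1)e^{-cj}$ for all integers $j\geq0$. Moreover, for $x>0$, outside an event of probability at most $(n+1)e^{-x/(2\Lambda_{n+1})}$,
\[
D_j:=\sum_v(\ell(v)-j)_+\le(n+1)e^{-cj}+x\qquad\text{for all integers }j\ge0 .
\]
\end{lemma}
\begin{proof}
After its first visit, a vertex is revisited at least $j$ times with probability at most $(1-1/\Lambda_1)^j$. This gives the first claim. For the second, mark each vertex at its $(j+1)$th visit. There are $D_j-D_{j+1}$ marks, and the time spent on marked vertices is $D_j$. Lemma \ref{mark} with $\Lambda=\Lambda_{n+1}$ and $b=1/(2\Lambda)\le\theta$ gives
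\[
E\exp\big(b[D_j-2\Lambda_1(D_j-D_{j+1})]\big)\le1 .
\]
Outside an event of the stated probability, the bracket is at most $x$ for all $j\le n$. Equivalently, $D_{j+1}-x\le(1-\frac1{2\Lambda_1})(D_j-x)$. Iterate, starting from $D_0=n+1$.
\end{proof}

\begin{lemma}\label{silt}
For $\eps>0$ there are $M$ and $c$ such that, for large $n$ and all $w$,
\[
P_w\Big(\sum_v\ell(v)(\ell(v)\wedge M)\le(1-\eps)\gamma n\Big)\le e^{-cn}.
\]
Moreover $L^2/n\to\gamma$ in $P_w$-probability, uniformly in $w$.
\end{lemma}
\begin{proof}
We have $E_wL^2=n+1+2\sum_{j=1}^n\sum_{i=0}^{n-j}E_w\Pi^j(S_i,S_i)$. Here $\Pi^j(v,v)=\bar\Pi^j(o,o)$ if $|v|>j$, and the expected time in $\{|v|\le j\}$ is bounded uniformly in $w$ and $n$. By dominated convergence, $E_wL^2/n\to\gamma$ uniformly in $w$.

Cut time into blocks of length $M$. The sum in the lemma is at least the sum of the self-intersection local times of the blocks. Each of these is at most $M^2$ and, for large $M$, has conditional mean at least $(1-\eps/2)\gamma M$ given the past. Azuma's inequality proves the first claim. Together with the convergence of the mean, it implies the second.
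\end{proof}

\section{Proof of the upper bounds}\label{upper}
From now on we write $y=y_n$, $a=\alpha/2$ and
\[
p=y^2/n,\qquad X(v)=\xi(v)/z_n,\qquad T=\sum\ell X,\qquad V^2=\sum\ell X^2,\qquad u=pL^2\ge y^2 .
\]
Then $\{W_n\ge y\}=\{T\ge\sqrt u\,V>0\}$. By \eqref{DAN} and \cite[Section VIII.9]{Feller}, for every fixed $\eta>0$,
\begin{equation}\label{trunc}
\E[X^2;|X|\le\eta]\sim p,\qquad\E[|X|;|X|>\eta]=o(p),\qquad\prob(|X|>\eta)=o(p).
\end{equation}
Fix $\eta_n\to0$ slowly enough that \eqref{trunc} also holds with $\eta=\eta_n$. By \eqref{trunc}, for fixed $\eps>0$,
\begin{equation}\label{qj}
\prob(jX>\eps)\le Cpj^2\ \text{ for all }j\ge1,\qquad\prob(jX>\eps)=o(p)\ \text{ for each fixed }j.
\end{equation}
We call events \emph{negligible} if their probabilities are $O(e^{-Ky^2})$ for every $K$.

Fix $\eps\in(0,1/2)$. Call $v\in\cR_n$ \emph{bad} if $\ell(v)X(v)>\eps$, and \emph{good} otherwise. Let $\tau$ be the total local time of the bad vertices, and let $T'$ and $V'^2$ be the parts of $T$ and $V^2$ coming from good vertices. As in \cite{Shao97,Shao99,Per}, the Cauchy--Schwarz inequality removes the large terms: $T\le T'+\sqrt{\tau(V^2-V'^2)}$. A second application gives
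\begin{equation}\label{CS}
u\le(T'_+/V')^2+\tau\qquad\text{on }\{W_n\ge y,\ V'>0\}.
\end{equation}
The next two lemmas bound the two terms. Put $Z=T'_+/\sqrt u$.

\begin{lemma}\label{good}
(a) For $x\in[0,1]$, uniformly in the path and in the set of bad vertices, the conditional probability of $Z\ge xy$ is at most $\exp(-(x^2/2-\eps-o(1))y^2)$.

(b) If $\rho<1$ or $y^2=O(\log n)$, then $\{V'^2<(1-\eps)y^2\}$ is negligible.
\end{lemma}

\begin{lemma}\label{bad}
(a) If $0<\theta<\log(1/\rho)$, then $\EE e^{\theta\tau}\le e^{o(y^2)}$.

(b) If $y^2=O(\log n)$ and $\prob(\xi>x)\le x^{-\alpha+o(1)}$, then $\PP(\tau\ge t\gamma y^2)\le e^{-tR_n+o(y^2)}$ for each $t\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{window}]
The upper bound in \eqref{bounds} is trivial if $\rho=1$. If $\rho<1$ and $y^2\gg\log n$, then $R_n\sim Iy^2$ by \eqref{limit}. Passing to subsequences, it suffices to prove $\PP(W_n\ge y)\le e^{-(r_n-o(1))y^2}$ in two cases: $\rho<1$ with $r_n=I$, and $y^2=O(\log n)$ with $r_n=R_n/y^2\asymp1$. In both cases $r_n\le1/2$, and Lemma \ref{bad} gives $\PP(\tau\ge t\gamma y^2)\le e^{-(tr_n-o(1))y^2}$.

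By Lemmas \ref{silt} and \ref{good}(b), we may assume $u\ge(1-\eps)\gamma y^2$ and $V'^2\ge(1-\eps)y^2$. Dividing \eqref{CS} by $u$, we find
\[
\frac{Z^2}{y^2}+\frac{\tau}{\gamma y^2}\ge1-\eps .
\]
So for some $t\in\eps\Z\cap[0,1]$ we have both $\tau\ge t\gamma y^2$ and $Z^2\ge(1-t-2\eps)_+y^2$. By Lemma \ref{good}(a), this has probability at most
\[
\exp\Big(-\Big(tr_n+\frac{1-t}2-2\eps-o(1)\Big)y^2\Big)\le e^{-(r_n-2\eps-o(1))y^2}.
\]
Sum over $t$ and let $\eps\downarrow0$.

For part 2 of Theorem \ref{main}, Lemma \ref{bad}(a) gives $K$ with $\PP(\tau>Ky^2)\le e^{-y^2}$ for large $n$. By hypothesis, $X\le\eps/K$ on $\cR_n$ outside a negligible event. Hence we may assume $T'\ge\sqrt u\,V'-\eps y^2$, so that $Z\ge(1-2\eps)y$. Apply Lemma \ref{good}(a) and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{good}]
(a) Let $\lambda=xy/\sqrt u\le1$ and $Y=\lambda(\ell X\wedge\eps)$. The good values are conditionally independent, and $\E[e^{\lambda\ell X}\mid\ell X\le\eps]\le\E e^Y$. Since $Y\le\eps$, we have $e^Y\le1+Y+\min\{e^\eps Y^2/2,|Y|\}$. Also $\E Y\le0$ and $|Y|\le\lambda\ell|X|$. Splitting at $|X|=1$ and using \eqref{trunc},
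\[
\log\E e^Y\le\tfrac12(e^\eps+o(1))\lambda^2\ell^2p+\ell\,o(p).
\]
The right-hand sides sum to at most $(x^2/2+\eps+o(1))y^2$. For $x>0$, the event $Z\ge xy$ is the event $\lambda T'\ge x^2y^2$, and Markov's inequality applies.

(b) By Lemma \ref{levels} with $x=\eps n/8$, together with \eqref{l4} or \eqref{limit}, there is an even $M$ such that $\sum_{\ell>M}\ell\le2D_{M/2}\le\eps n/2$ outside a negligible event. For large $n$,
\[
V'^2\ge\sum_{\ell\le M}\ell X^2\1\{|X|\le\eta_n\}.
\]
Given the path, the summands are independent, lie in $[0,M\eta_n^2]$, and have total mean at least $(1-\eps/2-o(1))y^2$. By Chernoff's bound, their sum is below $(1-\eps)y^2$ with probability at most $e^{-cy^2/\eta_n^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bad}]
(a) Take $\theta<\theta'<\log(1/\rho)$ and put $q=\sup_{j\geq1}\prob(jX>\eps)e^{-(\theta'-\theta)j}$. By \eqref{qj}, $q=o(p)$. Integrating the scenery and using Lemma \ref{product},
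\[
\EE e^{\theta\tau}\le E\prod_{v\in\cR_n}(1+qe^{\theta'\ell(v)})\le e^{\kappa q(n+1)}=e^{o(y^2)}.
\]

(b) Fix $\delta\in(0,1)$. Given the scenery, mark $v$ at the first time $j$ with $\ell_j(v)X(v)>\delta\eps$. At most a fraction $\delta$ of the visits to a bad vertex precede its marking, so
\begin{equation}\label{after}
\sum_{i\le n}\1\{S_i\in A_i\}\ge(1-\delta)\tau .
\end{equation}
By Lemma \ref{levels} and \eqref{l4}, we may assume that $\max\ell\le\log^2n$ and that, for each $j\geq1$, at most $Cne^{-cj}+n^{4/5}$ vertices have $\ell=j$. Given such a path, $|A_n|$ is a sum of independent indicators, and its mean is $o(y^2)$ by \eqref{qj}. A sum of independent indicators with mean $\mu$ is at least $x$ with probability at most $(e\mu/x)^x$. Hence we may assume $|A_n|\le N_n$ for a deterministic $N_n=o(y^2)$. We also have $A_n\subset B:=\{v:X(v)>\delta\eps/\log^2n\}$, and $\prob(v\in B)\le n^{-a+o(1)}$.

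Link $v$ and $w$ if $g(v,w)\vee g(w,v)>\log^{-2}n$, and call a set a \emph{cluster} if it is connected by links. By \eqref{l4}, each vertex lies in $n^{o(1)}$ clusters of a given fixed size. The entries of $g_{A_n}$ between different maximal clusters of $A_n$ have row sums at most $N_n\log^{-2}n=o(1)$. Thus some cluster $A\subset A_n$ satisfies $\Lambda(A_n)\le\Lambda(A)+o(1)$.

Given $\theta,\Lambda$ as in Lemma \ref{mark}, stop the marking just before $\Lambda(A_j)$ would exceed $\Lambda$, and let $M_j$ be the resulting supermartingale. By \eqref{after}, for any event $F$,
\begin{equation}\label{joint}
\PP\big(\tau\ge t\gamma y^2,\ |A_n|\le N_n,\ \Lambda(A_n)\le\Lambda,\ F\big)\le e^{-(1-\delta)\theta t\gamma y^2+o(y^2)}\,\EE[M_{n+1};F].
\end{equation}
Let $F_k$ be the event that $B\cap\cR_n$ contains a cluster of size $k$. Considering the first visit to that cluster, we see that $F_k\subset\bigcup_{i\le n}F_{k,i}$, where $F_{k,i}$ says that $S_i$ lies in a cluster of size $k$ contained in $B\setminus\cR_{i-1}$. For fixed scenery, $F_{k,i}$ is determined at time $i$. Moreover $M_i$ uses the scenery only on $\cR_{i-1}$. Therefore
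\[
\EE[M_{n+1};F_k]\le\sum_{i\le n}\EE[M_i;F_{k,i}]\le n^{1-ak+o(1)} .
\]
The same bound holds for $\PP(F_k)$. So, at the price of a probability $e^{-y^2}$, we may assume that $k=|A|$ is at most a constant $k_0$.

If $A$ avoids the ball of radius $r$ about $o$, then $\Lambda(A)\le\bar\Lambda_k+k\Lambda_12^{-r}$. This is trivial for transitive graphs. On $\T_d\subset\bar G$ it follows from $g(v,w)\le\bar g(v,w)+d^{-|v|}\Lambda_1$. Fix $r$ large and apply \eqref{joint} in three cases, with $\Lambda$ slightly above $\Lambda_1$, $\bar\Lambda_k$ and $\Lambda_k$ respectively.
\begin{itemize}
\item If $k=1$, take $\theta=(1-\delta)\theta_1$ and let $F$ be the whole space. Recall that $\gamma\theta_1\ge1$.
\item If $k\ge2$ and $A$ avoids the ball, take $\theta=(1-\delta)\bar\theta_k$ and $F=F_k$.
\item If $k\ge2$ and $A$ meets the ball, take $\theta=(1-\delta)\theta_k$ and let $F$ say that $B$ contains a cluster of size $k$ meeting the ball. This event depends only on the scenery, so $\EE[M_{n+1};F]\le\prob(F)\le n^{-ak+o(1)}$.
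\end{itemize}
Since $ak-1\ge1$ for $k\ge2$, each case has probability at most $\exp(-(1-\delta)^2tR_n+o(y^2))$. Let $\delta\downarrow0$.
\end{proof}

\section{Proof of the lower bounds}\label{lower}
\begin{proof}[Proof of the lower bound in \eqref{bounds}]
Fix a small $\eps>0$. By Lemma \ref{silt}, there is $M$ such that with probability tending to one,
\[
(1-\eps)\gamma n\le\sum\ell(\ell\wedge M)\le L^2\le(1+\eps)\gamma n .
\]
Fix such a path, and put $\lambda_v=(1+3\eps)(\ell(v)\wedge M)/\sqrt\gamma$. For $v\in\cR_n$, give $X(v)$ a new law with density proportional to $e^{\lambda_vX}\1\{|X|\le\eta_n\}$. By \eqref{trunc}, the normalizing constant is $1+\lambda_v^2p/2+o(p)$, and the new first and second moments are $\lambda_vp+o(p)$ and $p+o(p)$, uniformly in $v$.

Under the new law, $T$, $V^2$ and the logarithm of the joint density have variances $O(y^2)$. So with probability tending to one,
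\[
T=p\sum\lambda_v\ell(v)+o(y^2)\ge((1+3\eps)(1-\eps)\sqrt\gamma-o(1))y^2,\qquad V^2=(1+o(1))y^2,
\]
and the logarithm of the density is $\frac p2\sum\lambda_v^2+o(y^2)$. On this event $T\ge\sqrt u\,V>0$. Hence
\[
\PP(W_n\ge y)\ge\exp\big(-\tfrac12(1+3\eps)^2(1+\eps)y^2-o(y^2)\big).\qedhere
\]
\end{proof}

The other lower bounds follow \cite{FSZ} in placing high scenery on a set where the walk spends a long time.

\begin{lemma}\label{plant}
Fix $\eps,K>0$. Let $x_n\to\infty$ and $q=\prob(X>x_n)>0$. Suppose a path and a finite set $A$ satisfy $u\le Ky^2$ and $\ell(A)\ge(1+\eps)u$. Then, uniformly,
\[
\prob\big(W_n\ge y,\ X>1\text{ on }A,\ |X|\le1\text{ on }\cR_n\setminus A\big)\ge q^{(1+o(1))|A|}e^{-o(y^2)} .
\]
If $\E\xi^2<\infty$, then also $\prob(W_n\ge y)\ge\frac12q^{(1+o(1))|A|}$.
\end{lemma}
\begin{proof}
We have $q\to0$ and $\prob(X>1/q)\le q\E|X|\le q/2$. By the pigeonhole principle, some interval $(x,(1+\eps)^{1/3}x]$ with $x\ge x_n$ has probability at least $cq/\log(1/q)=q^{1+o(1)}$. Require all values on $A$ to lie in this interval. Require also $|X|\le1$ on $\cR_n\setminus A$, which has probability $e^{-o(y^2)}$ by \eqref{trunc}.

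Conditionally, the part of $T$ off $A$ has mean $o(y^2)$ and variance $O(y^2)$, and the part of $V^2$ off $A$ has mean at most $(1+o(1))y^2$. So with probability at least $1/2$,
\[
T\ge x\ell(A)-y^2,\qquad V^2\le(1+\eps)^{2/3}x^2\ell(A)+3y^2 .
\]
Since $x\to\infty$ and $\ell(A)\ge y^2$, this gives $T\ge\sqrt u\,V$ for large $n$. With finite variance, the same moment bounds hold without the requirement off $A$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Fix $\eps\in(0,1)$, and $r$ with $\bar\Pi^{2r}(o,o)\ge(\rho e^{-\eps})^{2r}$. With $q=\prob(X>x_n)$, choose a multiple $m$ of $2r$ such that
\[
\log(1/q)\ll m\ll\min\{y^2,1/p\},
\]
and put $N=\lceil(1+3\eps)\gamma y^2/m\rceil$. Let $v_i$ be the vertex at distance $3ri$ along a geodesic ray from $o$. For $i=1,\dots,N$, make the walk follow the ray to $v_i$ and then return to $v_i$ every $2r$ steps for $m$ steps. This has probability at least $c^N(\rho e^{-\eps})^{Nm}$, and $N=o(y^2)$.

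Let $A$ be the union of the disjoint balls of radius $r$ about the $v_i$. Then $\ell(A)\ge Nm$ and $|A|\log(1/q)=o(y^2)$. The forced part of the path has self-intersection local time $O(my^2)=o(n)$. By Lemma \ref{silt} for the rest of the path and Minkowski's inequality, $u\le(1+\eps)\gamma y^2$ with conditional probability tending to one. Lemma \ref{plant} gives
\[
\liminf y^{-2}\log\PP(W_n\ge y)\ge-(1+3\eps)\gamma(\log(1/\rho)+\eps).
\]
Let $\eps\downarrow0$ and combine with \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{window}]
The term $y^2/2$ is covered by \eqref{bounds}, and it equals $R_n$ when $y^2\ll\log n$. The case $y^2\gg\log n$ follows from Remark \ref{rem} and \eqref{limit}. So assume $y^2\asymp\log n$. Fix $k$ and $\eps\in(0,1)$, and put $t=\lceil(1+3\eps)\gamma y^2\rceil$.

Choose $A\subset\bar G$ with $|A|\le k$ such that $\bar Q_A$ has Perron eigenvalue above $e^{-\bar\theta_k-\eps}$. If we keep only excursions of length at most a large constant $r$, the matrix remains irreducible and keeps this property. Every $v\in G$ with $|v|$ large lies in a copy $A_v$ of $A$ with an isomorphic $r$-neighborhood. Starting from $v$, the walk makes $t$ successive returns to $A_v$, each in at most $r$ steps, with probability at least $ce^{-(\bar\theta_k+\eps)t}$.

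For $\log n\le i\le n/\log n$, consider the event that $|S_i|$ is large, these returns to $A_{S_i}$ occur from time $i$ on, $u\le(1+\eps)\gamma y^2$, and $\max\ell\le\log^2n$. By Lemmas \ref{levels} and \ref{silt} and Minkowski's inequality, it has probability at least $ce^{-(\bar\theta_k+\eps)t}$. Let $F_i$ be its intersection with the event in Lemma \ref{plant} for the set $A_{S_i}$. Taking $x_n=\log n$ gives
\[
\PP(F_i)\ge n^{-ak+o(1)}e^{-(\bar\theta_k+\eps)t}.
\]
On $F_i\cap F_j$ we have $X(S_j)>1$, hence $S_j\in A_{S_i}$. So at most $k\log^2n$ of the events $F_i$ occur together, and
\[
\PP(W_n\ge y)\ge n^{1-ak+o(1)}e^{-(\bar\theta_k+\eps)t}.
\]
This gives the second term of $R_n$. For the third, choose $A\subset G$ in the same way, send the walk to $A$ along a fixed path, and use a single event. Only boundedly many $k$ matter in $R_n$, so letting $\eps\downarrow0$ completes the proof.
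\end{proof}

\section{Proof of Theorem \ref{cramer}}\label{cramersec}
Take $\sigma=1$, so that $X=\sqrt p\,\xi$, and put $\Delta=np^{3/2}=y^3/\sqrt n\to0$. In this section $v$ is bad if $\ell(v)|X(v)|>1$, and $\tau,T',V'$ are defined accordingly. Choose $\theta<\log(1/\rho)$ and $\eps>0$ with $(1-\eps)^2\gamma\theta>1/2$. Since $\prob(j|X|>1)\le Cj^3p^{3/2}$, the proof of Lemma \ref{bad}(a) gives $\EE e^{\theta\tau}\le e^{C\Delta}$. As $\tau$ is an integer,
\begin{equation}\label{rare}
\EE[e^{\theta\tau};\tau>0]\to0 .
\end{equation}
By Lemma \ref{levels} with $x=n^{1/3}$, outside a negligible event we have $\max\ell\le n^{1/3}$ and
\[
\sum\ell^3\le6\sum_{j<n^{1/3}}(j+1)D_j\le Cn.
\]
Using also Lemma \ref{silt} and \eqref{rare}, we discard an event of probability $o(1-\Phi(y))$ and assume
\[
\sum\ell^3\le Cn,\qquad(1-\eps)\gamma y^2\le u\le Cy^2,\qquad\tau\le(1-\eps)u .
\]
Condition on such a path and bad set, and put $x=y\sqrt{1-\tau/u}\asymp y$. We claim that $F=\{T'\ge\sqrt{u-\tau}\,V'>0\}$ has conditional probability $(1+o(1))(1-\Phi(x))$, uniformly.

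The claim implies the theorem. If $\tau=0$, then $F=\{W_n\ge y\}$ and $x=y$. If $\tau>0$, then $\{W_n\ge y\}\subset F$ by \eqref{CS}, because $V'=0$ would force $u\le\tau$. Moreover
\[
\frac{1-\Phi(x)}{1-\Phi(y)}\le Ce^{\tau y^2/(2u)}\le Ce^{\theta\tau},
\]
so this case contributes $o(1-\Phi(y))$ by \eqref{rare}.

To prove the claim, let $\lambda=x/\sqrt u\in[c,1]$ and tilt the conditional law by $e^{\lambda T'}$. Write $\tilde\E$ for the tilted expectation. For good $v$ let $Y=\ell X\in[-1,1]$. By Taylor expansion, up to errors $O(p^{3/2}\ell^3)$, the conditional log-moment generating function of $Y$ at $\lambda$ is $\lambda^2p\ell^2/2$, and
\[
\tilde\E Y=\lambda p\ell^2,\qquad\tilde\E Y^2=p\ell^2,\qquad\tilde\E|Y|^3=0 .
\]
The errors sum to $O(\Delta)$, and the bad vertices contribute at most $p\tau^2=O(\Delta^2)$ to $u$. So the conditional probability of $F$ equals
\[
e^{-x^2/2+o(1)}\,\tilde\E[e^{-\lambda U};F],\qquad U=T'-x\sqrt u .
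\]
Under the tilted law $U$ has mean $o(1)$ and variance $u+o(1)$. By the Berry--Esseen theorem, its distribution function is uniformly within $o(1/y)$ of that of $N(0,u)$. Hence $\tilde\E[e^{-\lambda U};U\ge0]\sim1/(x\sqrt{2\pi})$.

It remains to replace $\{U\ge0\}$ by $F$. Since $\sqrt{u-\tau}\,V'=x\sqrt u\,V'/y$, the two events differ only where $|U|\le C|V'^2-y^2|$. Split the good vertices into two groups, each carrying at least a third of the variance of $U$. The variable $V'^2=\sum Y^2/\ell$ has mean $y^2+o(1)$, variance $O(\Delta)$ and summands bounded by one. So $V'^2-y^2=Q_1+Q_2$, where $Q_i$ depends only on group $i$, tends to zero in probability, and has bounded exponential moments of each order. Conditioning on group $i$ and applying the Berry--Esseen theorem to the other group, we get
\[
\tilde\E\big[e^{|U|};|U|\le2C|Q_i|\big]\le\frac{C'}y\,\tilde\E\big[e^{2C|Q_i|}(|Q_i|+o(1))\big]=o(1/y).
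\]
This proves the claim.\qed

\section{Local time for $\Z^d$}\label{Zdlocal}
Let $d\ge3$. The first estimate is due to Asselah and Schapira \cite[Theorem 1.6, with $r=1$]{AS}.

\begin{lemma}\label{ASlemma}
There are $c,C$ such that for $t\ge C\log n$ and $x\ge1$,
\[
P\Big(\sum_{v:\ell(v)\ge t}\ell(v)\ge x\Big)\le C\exp(-c\,t^{2/d}x^{1-2/d}).
\]
\end{lemma}

We also need a bound with the sharp constant. It uses the exponential martingale of Donsker and Varadhan \cite{DV}. Let $\cE(f)=\langle f,f-\Pi f\rangle=\frac1{2d}\sum_{\{v,w\}}(f(v)-f(w))^2$, where the sum is over edges.

\begin{lemma}\label{profile}
For $\eps\in(0,1)$ there is $C$ with the following property. If $n\geq3$, $t\ge C\log n$ and $H=\{v:\ell(v)>t\}$, there is a function $f\geq0$, determined by the path, such that $\sqrt\ell-3\sqrt t\le f\le\sqrt\ell\,\1_H$ and
\[
P(|H|\le N,\ \cE(f)\ge x)\le3n\,e^{CN-(1-\eps)x}\qquad\text{for all }N,x\ge0 .
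\]
\end{lemma}
\begin{proof}
Let $r=\lceil\sqrt t\rceil$. Obtain $f$ from $(\lfloor\sqrt\ell\rfloor-r)_+$ by setting it to zero on every connected component of its support on which its maximum is less than $r$. The pointwise bounds follow.

Let $F$ be a possible value of $f$, with support $D$, and put $\phi=r+F$. The process $\phi(S_j)\prod_{i<j}(\phi/\Pi\phi)(S_i)$ is a martingale, and $\log(\phi/\Pi\phi)\ge(F-\Pi F)/\phi$. Therefore
\[
E\exp\Big(\sum\frac\ell\phi(F-\Pi F)\Big)\le\phi(0)/r\le n .
\]
Suppose $f=F$. On $D$ we have $\phi\le\ell/\phi\le\phi+2$. On the outer boundary of $D$ we have $\ell/\phi\le\phi+2$ and $F-\Pi F\le0$. Elsewhere $F-\Pi F=0$. Hence the exponent is at least
\[
\cE(F)-2\|F-\Pi F\|_1\ge\cE(F)-C\sqrt{|D|\cE(F)}\ge(1-\eps/3)\cE(F)-C'|D|.
\]
Thus $P(f=F)\le n\exp(C'|D|-(1-\eps/3)\cE(F))$. It now suffices to find $C_1$ such that the weights $\exp(-\frac{2\eps}3\cE(F)-C_1|D|)$ have sum at most $e$.

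The weight is multiplicative over the components of $D$. So it is enough that the nonzero $F$ with connected support have total weight at most one. Each such $F$ has $\cE(F)\ge(\max F)^2/g(0,0)\ge ct$. There are at most $(2n+1)^dC^i$ connected supports of size $i$. Given the support, $F$ is determined by its integer increments along a spanning tree and one outgoing edge, so $\sum_Fe^{-\eps\cE(F)/3}\le C_\eps^i$. For large $C_1$ the total weight is therefore at most $(2n+1)^de^{-c\eps t/3}$, which is at most one if $t\ge C\log n$.
\end{proof}

\section{Proof of Theorem \ref{lattice}}\label{Zdproof}
Take $\sigma=1$, so that $X=\sqrt p\,\xi$, and write $h=h_n=\log(1/p)$. Set
\[
k=\max\{(y^2/h)^{d/(d+2)},\,py^2\},\qquad m=y^2/k,\qquad s=kh .
\]
These are the orders of the number of high vertices, of their local time, and of the cost. We have $k\to\infty$ and $m/h=y^2/s\to\infty$. Also $s\ge k^{2/d}h\gg\log n$, because $h\ge\frac12\log n$ unless $k$ exceeds a fixed power of $n$. The numbers
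\[
\beta_n=\frac m{k^{2/d}h},\qquad\mu_n=pm
\]
have maximum one. Passing to subsequences, assume $(\beta_n,\mu_n)\to(\beta,\mu)$.

\subsection{The variational problem}
The substitution $f=\sqrt m\,\varphi(k^{-1/d}\,\cdot)$ gives $J_n=s\,j(\beta_n,\mu_n)$, where
\[
j(\beta,\mu)=\inf\Big\{\frac\beta{2d}\int|\nabla\varphi|^2+a|A|:\ \int_A\varphi^2-\mu\int\varphi^4\ge\gamma\Big\}.
\]
A slight dilation makes the constraint strict, so $j$ is upper semicontinuous. It is nondecreasing in both variables. Replacing $(\varphi,A)$ by $(t^{-1/2}\varphi(t^{-1/d}\cdot),t^{1/d}A)$ shows that $j(t\beta,t\mu)\le tj(\beta,\mu)$ for $t\ge1$. These two facts give lower semicontinuity. So $J_n/s\to j(\beta,\mu)$.

Since $\varphi^2-\varphi^4\le1/4$, with equality at $\varphi^2=1/2$, we have $j(0,1)=4a\gamma$. For $\mu=0$, symmetric rearrangement reduces the problem to a ball $A$, of radius $r$ say. The infimum of $\int|\nabla\varphi|^2/\int_A\varphi^2$ is then $\zeta_d^2/r^2$, the reciprocal of the top eigenvalue of the Newtonian potential operator on $A$ (see \cite{CT} and \cite[Section 1]{CFRRS}). Hence
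\[
j(1,0)=\min_{r>0}\Big[\frac{\gamma\zeta_d^2}{2dr^2}+a\omega_dr^d\Big]=\frac{d+2}2(a\omega_d)^{2/(d+2)}\Big(\frac{\gamma\zeta_d^2}{d^2}\Big)^{d/(d+2)}.
\]
We have $\mu=0$ if $y\ll y_n^*$ and $\beta=0$ if $y\gg y_n^*$. This proves \eqref{explicit}, and also that $J_n\asymp s$ in all cases.

\subsection{The upper bound}
Fix $K>j(1,1)$, a small $\eps>0$, and then a much smaller $\delta>0$. We work on $\{W_n\ge y\}$ and discard events of probability $O(e^{-Ks})$. Put
\[
H=\{v:\ell(v)>\delta m\},\qquad A=\{v\in H:X(v)>1/h\}.
\]
We first show that $A$ must carry almost all of the deviation, and then compute its cost.

We may assume $u\le n+1$, since $T^2\le(n+1)V^2$. For such a path, Hoeffding's inequality for $\sum\ell(\xi^2\wedge C)$ gives $\prob(V^2<y^2/2)\le e^{-cn^2/L^2}\le e^{-c'y^2}$. So we may assume $V^2\ge y^2/2$. We will also use Bernstein's inequality: given the path, for any set $D$ and $b,x>0$,
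\begin{equation}\label{bern}
\prob\Big(\sum_D\ell X\1\{\ell X\le b\}\ge x\Big)\le\exp\Big(-\frac{x^2}{2u+2bx}\Big).
\end{equation}

\emph{Step 1: we may assume $\ell(H)=O(y^2)$, and hence $|H|=O(k)$.} If $\beta>0$, then $m\gg\log n$ and $m^{2/d}(y^2)^{1-2/d}=\beta_ns$, so Lemma \ref{ASlemma} applies.

Let $\beta=0$, so that eventually $k=py^2$ and $m=1/p$. Put $U=u/y^2$, $b=\sqrt U/(ph^2)$ and $B=\{v:\ell X>b\}$. For $x=y\sqrt u/4$, the exponent in \eqref{bern} is at least $c\min\{y^2,sh\}\gg s$. So we may assume that $B$ contributes at least $\sqrt u\,V/2$ to $T$. The Cauchy--Schwarz inequality gives first $\ell(B)\ge u/4$ and then $|B|\ge u^2/(16L^2)=Uk/16$. But $\E|B|\le u/b^2=kph^4$. Given the path, this event thus has probability at most $(16eph^4)^{Uk/16}\le e^{-Us/32}$. Hence we may assume $U\le32K$, and then $\ell(H)\le L^2/(\delta m)=u/\delta=O(y^2)$.

\emph{Step 2: large terms outside $H$.} Now let $b=(m/h)^{2/3}\to\infty$ and $\tau=\sum_{v\notin H}\ell\,\1\{\ell X>b\}$. With $\lambda=Kh/(\eps m)\to0$, Chebyshev's inequality gives
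\begin{equation}\label{light}
\log\E e^{\lambda\tau}\le\lambda pb^{-2}\sum_{v\notin H}\ell^3e^{\lambda\ell}.
\end{equation}
We show that this is $o(\lambda u)$. Put $\vartheta=1/(20d)$. For small $\delta$ we have $e^{\lambda\ell}\le p^{-\vartheta/4}$ off $H$. If $m\ge p^{-\vartheta}$, then \eqref{light} is at most $\lambda u\,mb^{-2}p^{-\vartheta/4}\le\lambda u\,h^{4/3}p^{\vartheta/12}$. If $m<p^{-\vartheta}$, then $\beta_n=1$ and $s\le m^{d/2}\le n^{1/40}$. In that case Lemma \ref{levels} with $x=n^{7/8}$ and \eqref{l4} let us assume
\[
\sum_{v\notin H}\ell^3e^{\lambda\ell}\le Cn+n^{7/8}m^4p^{-\vartheta/4}=O(n),
\]
so that \eqref{light} is $O(\lambda y^2/b^2)$. Since $\lambda\eps y^2=Ks$, Markov's inequality lets us assume $\tau\le\eps y^2+o(u)$.

\emph{Step 3: the constraint.} Since $y^2/b\gg s$, by \eqref{bern} we may assume $\sum_{v\notin H}\ell X\1\{\ell X\le b\}\le o(y\sqrt u)$. Therefore
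\[
\sqrt u\,V\le T\le o(y\sqrt u)+\ell(H)/h+V\sqrt{\tau+\ell(A)} .
\]
Steps 1 and 2 give $\ell(A)\ge(1-o(1))u-\eps y^2$. In particular $u=O(y^2)$, and so $\ell(A)\ge u-2\eps y^2$. By Lemma \ref{silt} we may assume $\sum_{v\notin H}\ell^2\ge(1-\eps)\gamma n-M\ell(H)\ge(1-2\eps)\gamma n$. Thus
\begin{equation}\label{constraint}
\ell(A)-p\sum_H\ell^2\ge(1-4\eps)\gamma y^2 .
\end{equation}

\emph{Step 4: the cost.} We have $\prob(X>1/h)\le p^{a+o(1)}$. Given a path with $|H|=O(k)$, uniformly in $i$,
\begin{equation}\label{count}
\prob(|A|=i)\le2^{|H|}\prob(X>1/h)^i\,\1\{i\le|H|\}\le e^{-ahi+o(s)} .
\end{equation}
If $\beta=0$, then \eqref{constraint} and $\ell-p\ell^2\le1/(4p)$ give $|A|\ge4(1-4\eps)\gamma k$. By \eqref{count}, this has probability at most $\exp(-(1-4\eps)j(0,1)s+o(s))$, as required.

Let $\beta>0$, and take $f$ from Lemma \ref{profile} with $t=\delta m$. We claim that
\begin{equation}\label{energy}
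\cE(f)+ah|A|\ge(1-5\eps)J_n .
\end{equation}
We may suppose that the left-hand side is at most $Ks$. The Sobolev inequality gives $\sum_Af^2\le C|A|^{2/d}\cE(f)\le C_1y^2$, with $C_1$ independent of $\delta$. Moreover $\sqrt{\ell(A)}\le(\sum_Af^2)^{1/2}+3\sqrt{\delta m|A|}$ and $m|A|\le Ky^2$. So for small $\delta$ we have $\ell(A)\le\sum_Af^2+\eps y^2/2$.

Let $\tilde f$ be the piecewise linear interpolation of $f$ on the standard triangulation of each unit cube into $d!$ simplices, and let $\tilde A=A+[0,1)^d$. Then
\[
\frac1{2d}\int|\nabla\tilde f|^2=\cE(f),\qquad\int\tilde f^4\le\sum f^4,\qquad\Big(\int_{\tilde A}\tilde f^2\Big)^{1/2}\ge\Big(\sum_Af^2\Big)^{1/2}-C\sqrt{\cE(f)} .
\]
The first holds because each simplex has one lattice edge in each direction. The second is Jensen's inequality. The third follows by comparing $\tilde f$ on each cube with its value at a corner. As $\cE(f)=o(y^2)$, \eqref{constraint} yields $\int_{\tilde A}\tilde f^2-p\int\tilde f^4\ge(1-5\eps)\gamma y^2$. Dilating space by $(1-5\eps)^{-1/d}$ makes the pair admissible for $J_n$ and multiplies its cost by at most $(1-5\eps)^{-1}$. This proves \eqref{energy}.

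Finally, by \eqref{count} and Lemma \ref{profile}, the event that \eqref{energy} holds and $|H|=O(k)$ has probability at most
\[
\sum_{i=O(k)}\exp\Big(-ahi-(1-\eps)\big((1-5\eps)J_n-ahi\big)_++o(s)\Big)\le e^{-(1-6\eps)J_n+o(s)} .
\]
Let $\eps\downarrow0$.

\subsection{The lower bound}
Choose $(\varphi,A)$ satisfying the constraint for $j(\beta,\mu)$ strictly, with cost at most $j(\beta,\mu)+\eps$. By approximation, we may assume the following for some integer $D$. The set $A$ is a finite union of boxes in $(-D,D)^d$. The function $\varphi$ vanishes outside this cube, and inside it equals $\chi(x)=\prod_i\cos(\pi x_i/2D)$ times a function that is smooth and positive on the closed cube.

Put $r=\lfloor k^{1/d}\rfloor$, $B=(-Dr,Dr)^d\cap\Z^d$ and $f(v)=\sqrt m\,\varphi(v/r)$. Consider the chain on $B$ with transition probabilities $\Pi(v,w)f(w)/\Pi f(v)$. It is reversible for $\pi\propto f\,\Pi f$. Start it from $\pi$, and let $\ell^0$ be the local time of its first $N=\lfloor\sum f\,\Pi f\rfloor\asymp y^2$ positions. Then $N\pi(v)=f(v)^2+o(m)$ uniformly.

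Let $\nu_i$ be the nonzero eigenvalues of the identity minus the transition matrix. If $\varphi=\chi$, then $f$ is the principal Dirichlet eigenfunction on $B$. The explicit Dirichlet spectrum then gives $\nu_i\ge c|i|^2/r^2$, indexed by $i\in\{0,\dots,2Dr-2\}^d\setminus\{0\}$. The same bound holds for our $\varphi$ by the min--max principle, because the conductances and stationary weights change by bounded factors. Since $d\ge3$, we get $\sum_i\nu_i^{-1}\le Cr^d$. Expanding in eigenfunctions,
\[
\sum_v\operatorname{Var}\ell^0(v)\le2N\max_v\pi(v)\sum_i\nu_i^{-1}=O(y^2).
\]
As $m\to\infty$, with probability tending to one we have $\|\ell^0-f^2\|_2^2=o(my^2)$. With $A_n=rA\cap\Z^d$, this implies
\begin{equation}\label{island}
\ell^0(A_n)=\Big(\int_A\varphi^2+o(1)\Big)y^2,\qquad p\|\ell^0\|_2^2=\Big(\mu\int\varphi^4+o(1)\Big)y^2 .
\end{equation}
The relative entropy of this chain with respect to simple random walk started from $\pi$ is
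\[
(N-1)\sum_B\pi\log\frac f{\Pi f}\le\cE(f)=\Big(\frac\beta{2d}\int|\nabla\varphi|^2+o(1)\Big)s .
\]
By the entropy inequality, simple random walk from some starting point satisfies \eqref{island} with probability at least $e^{-\cE(f)-o(s)}$. By translation invariance, we may start our walk there.

Let $\ell^1=\ell-\ell^0$ be the local time of the remaining steps. With conditional probability tending to one, $\|\ell^1\|_2^2\le(\gamma+o(1))n$ by Lemma \ref{silt}, and $\sum_B(\ell^1)^2=o(n)$, since its mean is $O(k)$ by transience. As $\|\ell^0\|_2^2=O(n)$, the cross term in $L^2$ is $o(n)$. So
\[
u\le\Big(\gamma+\mu\int\varphi^4+o(1)\Big)y^2 .
\]
The constraint is strict, so Lemma \ref{plant} applies to $A_n$. Take $x_n=h$, for which $q=p^{a+o(1)}$ by \eqref{tail}. Since $|A_n|\sim k|A|$, we conclude that
\[
\PP(W_n\ge y)\ge\exp\big(-\cE(f)-a|A|s-o(s)\big)\ge\exp\big(-(j(\beta,\mu)+\eps+o(1))s\big).
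\]
Letting $\eps\downarrow0$ proves Theorem \ref{lattice}.\qed

\end{document}
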